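\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Definition*}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\ptl}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wR}{\widetilde{R}}

\title[Non-uniqueness below the Lions exponent]{A Short Proof of Non-uniqueness for the Hyperviscous Navier-Stokes Equations below the Lions Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo and Titi that weak solutions of the 3D Navier-Stokes equations with dissipation $(-\Delta)^\theta$ are not unique for $\theta<5/4$. The building block is a thin slug of fluid that moves with its own velocity. Each perturbation is the Leray projection of one explicit vector field, no temporal corrector is needed, and the exponent $5/4$ enters through a single scaling computation.
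\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Navier-Stokes equations with fractional dissipation on $\T^3=(\R/2\pi\mathbb{Z})^3$,
\begin{align}\label{eq:NS}
\begin{cases}
\ptl_t v+\nabla\cdot(v\otimes v)+\nabla P+\nu(-\Delta)^\theta v=0,\\
\nabla\cdot v=0.
\end{cases}
\end{align}
Here $\nu>0$ is fixed, and $(-\Delta)^\theta$ is the Fourier multiplier with symbol $|\xi|^{2\theta}$ on $\mathbb{Z}^3\setminus\{0\}$.

\begin{Definition*}[weak solutions]
By a weak solution we mean a distributional solution $v$ of \eqref{eq:NS} that belongs to $C^0_{weak}(\R;L^2(\T^3))$.
\end{Definition*}

For $\theta\ge5/4$, J.-L. Lions \cite{Lions69} proved that the Cauchy problem has a unique solution in the energy class. For small $\theta$, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS13} yields non-unique Leray solutions \cite{CDD18,DeRosa19}. Buckmaster and Vicol \cite{BV19} proved non-uniqueness of weak solutions for $\theta=1$, using spatially concentrated Beltrami waves to control the viscous term. Luo and Titi \cite{LT20} extended that construction to all $\theta<5/4$.

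Buckmaster, Colombo and Vicol \cite{BCV22} covered the same range with intermittent jets. These give the simplest earlier route to the result that we know; see the survey \cite{BVsurvey}, and \cite{BMS21} for the related travelling Mikado flows. A different scheme, based on one travelling vortex of variable size, was introduced for the 2D Euler equations by Bru\`e, Colombo and Kumar \cite{BCK24}. Nguyen and Wang \cite{NW26} adapted it to \eqref{eq:NS} with $\theta=1$, using Hill's vortex.

Our purpose is to give a simpler proof of the main theorem of \cite{LT20}.

\begin{Theorem}\label{Thm:Main}
Let $1\le\theta<5/4$ and $\eps_0>0$. Let $u$ be a smooth vector field on $\R_+\times\T^3$ that is divergence-free, has zero spatial mean at every time, and is compactly supported in time. Then \eqref{eq:NS} has a weak solution $v\in C^0(\R;L^2(\T^3))$, compactly supported in time, such that
\begin{align*}
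\|v-u\|_{L^\infty_tW^{2\theta-1,1}_x}<\eps_0.
\end{align*}
Moreover, infinitely many weak solutions have compact support in time and zero initial value.
\end{Theorem}

\begin{Remark}
The proof gives approximation in $C^0_tH^{s,p}_x$, where $H^{s,p}$ is the Bessel potential space, whenever
\begin{align}\label{eq:sp}
1<p<2,\qquad \max\{0,2\theta-1\}<s<\frac3p-\frac32 .
\end{align}
Such a pair $(s,p)$ exists exactly when $\theta<5/4$. In this form the argument also applies, unchanged, to $\theta<1$.
\end{Remark}

\begin{Remark}
Like the proof in \cite{LT20}, ours does not track the growth of the parameters along the iteration. It therefore does not give the additional regularity obtained in \cite{BV19,BCV22,NW26}.
\end{Remark}

We now explain the idea. If $\Omega\subset\R^3$ and $e$ is a unit vector, then
\begin{align*}
m(t,x)=\mu\,\mathbf 1_\Omega(x-\mu te)\,e\qquad\text{solves}\qquad \ptl_tm+\nabla\cdot(m\otimes m)=0,
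\end{align*}
simply because $\mathbf 1_\Omega^2=\mathbf 1_\Omega$. This ``slug'' is not divergence-free, but if $\Omega$ is a needle parallel to $e$, the Leray projection hardly changes it in $L^2$. A smoothed slug of fixed shape, size $\ell$ and unit energy has speed $\mu\sim\ell^{-3/2}$. Its viscous stress then has $L^1$ norm of order $\ell^{5/2-2\theta}$, which is small when $\theta<5/4$. To produce a stress $a\,e\otimes e$, we put one slug in each cell of a moving grid, and choose its volume so that $\mu^2$ times the volume equals the integral of $a$ over the cell.

The proofs by Beltrami waves or jets multiply a rapidly oscillating profile by a slow amplitude. They require a temporal corrector, a decorrelation inequality for the $L^2$ norm, an anti-divergence estimate for products of slow and fast functions, control of the interaction between different directions, and several parameters coupled by power laws. The schemes of \cite{BCK24,NW26} require an exact travelling vortex, its localization, time averaging along long orbits, and again a temporal corrector. None of these is used here. The stress is cancelled at each instant through the identity \eqref{eq:Dg}, the norms of the slugs are computed by a change of variables, and three parameters are chosen one after another.

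Several ingredients are borrowed. The Reynolds stress iteration and the anti-divergence come from \cite{DLS13}, and the use of concentration against viscosity from \cite{BV19}. The qualitative form of Lemma \ref{Lemma:Iteration}, and the deduction of the theorem from it, follow \cite{MS18,LT20}. Adding one rank-one tensor at a time goes back to Nash \cite{Nash54}. Elongating a moving block to reduce its divergence is a feature of the jets of \cite{BCV22}, and blocks with time-dependent speed appear in \cite{CL23}. The closest works are \cite{BCK24,NW26}. From \cite{BCK24} we take the idea of encoding the stress in the size of a travelling block, so that the change of size supplies the force that cancels the error. Pressureless particle motion was used in a different way by Shnirelman \cite{Sh00} to construct weak Euler flows. What is new, to our knowledge, is the use of a projected near-indicator function as the block, together with the moving grid that makes time averaging unnecessary.

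\section{Outline}

\subsection{Iteration lemma}
Fix $(s,p)$ satisfying \eqref{eq:sp}. This is the only use of the hypothesis $\theta<5/4$. Since $s>2\theta-1$, we have $H^{s,p}(\T^3)\subset W^{2\theta-1,1}(\T^3)$, with either the Slobodeckij or the Bessel potential definition of the latter space.

Let $I\subset\R$ be a bounded open interval, and write
\begin{align*}
\|f\|_r=\sup_{t\in I}\|f(t)\|_{L^r(\T^3)},\qquad \|f\|_{s,p}=\sup_{t\in I}\|(1-\Delta)^{s/2}f(t)\|_{L^p(\T^3)}.
\end{align*}
Let $\PP$ be the $L^2$-orthogonal projection onto divergence-free fields of zero mean. An \emph{approximate solution} is a pair $(v,R)$ of class $C_c^\infty(I\times\T^3)$, with $R$ a symmetric matrix field, such that
\begin{align}\label{eq:NSR}
\ptl_tv+\PP\nabla\cdot(v\otimes v)+\nu(-\Delta)^\theta v=\PP\nabla\cdot R,\qquad v=\PP v .
\end{align}

\begin{Lemma}[Iteration lemma]\label{Lemma:Iteration}
Let $\delta_{q+1},\delta_{q+2}>0$, and let $(v_q,R_q)$ be an approximate solution with $\|R_q\|_1\le\delta_{q+1}$. Then there is an approximate solution $(v_{q+1},R_{q+1})$ with
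\begin{align*}
\|R_{q+1}\|_1\le\delta_{q+2},\qquad
\|v_{q+1}-v_q\|_2\le C\delta_{q+1}^{1/2},\qquad
\|v_{q+1}-v_q\|_{s,p}\le\delta_{q+2},
\end{align*}
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Extend $u$ to a field in $C_c^\infty(\R\times\T^3)$ with $u=\PP u$. (Extend by zero if $u$ vanishes near $t=0$. Otherwise apply $\PP$ to any smooth compactly supported extension.) Choose $I$ containing the time support of $u$. With the anti-divergence $\cR$ of Lemma \ref{Lemma:antidiv} below, the pair
\begin{align*}
v_0=u,\qquad R_0=u\otimes u+\cR\big(\ptl_tu+\nu(-\Delta)^\theta u\big)
\end{align*}
is an approximate solution. Given $\eps>0$, set $\delta_1=1+\|R_0\|_1$ and $\delta_{q+1}=2^{-q}\eps$ for $q\ge1$, and iterate Lemma \ref{Lemma:Iteration}.

Since $\sum_q\delta_{q+1}^{1/2}<\infty$, the fields $v_q$ converge in $C^0(\R;L^2\cap H^{s,p})$. The limit $v$ vanishes for $t\notin I$ and satisfies $\|v-u\|_{s,p}\le\eps$. We also have $v_q\otimes v_q\to v\otimes v$ and $R_q\to0$ in $C^0_tL^1_x$. Passing to the limit in \eqref{eq:NSR}, we find that $v$ solves \eqref{eq:NS} in distributions, with $P=-\Delta^{-1}\nabla\cdot\nabla\cdot(v\otimes v)$. For small $\eps$, the embedding above gives $\|v-u\|_{L^\infty_tW^{2\theta-1,1}_x}<\eps_0$.

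For the last assertion take $I=(1,2)$ and $u=\varphi(t)(\sin x_2,0,0)$, where $\varphi\in C_c^\infty(I)$ is normalized so that $\|u\|_{L^\infty_tW^{2\theta-1,1}_x}=1$. Apply the construction to $u,2u,3u,\dots$ with $\eps_0=1/2$. The resulting solutions are pairwise distinct, and all of them vanish for $t\notin(1,2)$.
\end{proof}

\subsection{Reduction to one direction}
Lemma \ref{Lemma:Iteration} follows from six applications of the next statement.

\begin{Lemma}\label{Lemma:Step}
Let $(v,R)$ be an approximate solution and $e\in\R^3$ a unit vector. Let $\psi\in C_c^\infty(I;[0,1])$, and let $a\in C^\infty(\R\times\T^3)$ be strictly positive. For every $\eps>0$ there is an approximate solution
\begin{align*}
\big(v+w,\ R+\psi^2a\,e\otimes e+\wR\big)
\end{align*}
such that $\|w\|_2^2\le\|a\|_1$ and $\|w\|_{s,p}+\|\wR\|_1\le\eps$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Lemma:Iteration}]
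Let $\Lambda$ consist of the six unit vectors $(e_i\pm e_j)/\sqrt2$, $1\le i<j\le3$. The matrices $e\otimes e$, $e\in\Lambda$, form a basis of the symmetric matrices, and their sum is $2\,\mathrm{Id}$. Write $R_q=\sum_{e\in\Lambda}c_e\,e\otimes e$ and put
\begin{align*}
\rho=\Big(\delta_{q+1}^2+\sum_{e\in\Lambda}c_e^2\Big)^{1/2},\qquad a_e=\rho-c_e .
\end{align*}
Each $a_e$ is smooth and $0<a_e\le2\rho\le C(\delta_{q+1}+|R_q|)$, so $\|a_e\|_1\le C\delta_{q+1}$. Choose $\psi\in C_c^\infty(I;[0,1])$ equal to $1$ on the time support of $R_q$. Then
\begin{align}\label{eq:decomp}
R_q+\sum_{e\in\Lambda}\psi^2a_e\,e\otimes e=2\psi^2\rho\,\mathrm{Id}.
\end{align}
Starting from $(v_q,R_q)$, apply Lemma \ref{Lemma:Step} successively with the six triples $(e,\psi,a_e)$ and with $\eps=\delta_{q+2}/6$. Let $v_{q+1}$ be the final velocity and let $R_{q+1}$ be the sum of the six errors $\wR$. By \eqref{eq:decomp} the final stress is $2\psi^2\rho\,\mathrm{Id}+R_{q+1}$. Its first term can be dropped, because $\PP$ annihilates gradients. The three estimates follow from the triangle inequality.
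\end{proof}

\section{Iteration scheme}

It remains to prove Lemma \ref{Lemma:Step}.

\subsection{Notations and parameters}
Throughout, $t\in I$, $\ptl_e=e\cdot\nabla$ and $A=\|a\|_1$. There are three parameters, which will be fixed in the following order:
\begin{itemize}
\item a large integer $N$, the number of grid cells along each axis;
\item a small number $\eta>0$, which determines the shape of the slugs;
\item a large number $\mu\ge1$, which determines their speed.
\end{itemize}
Constants implicit in $\lesssim$ may depend on $v,a,\psi,\nu,\theta,s,p$, but not on $N,\eta,\mu$. Constants written $C_{N,\eta}$ may depend on all the data and on $N,\eta$, but not on $\mu$.

Besides Sobolev embeddings, we use two textbook facts on $\T^3$; see \cite{Grafakos,ST87}. The first is the Mikhlin multiplier theorem, in the following form: $\PP$ is bounded on $H^{s,p}$, and a multiplier whose symbol is smooth and homogeneous of degree at most $s$ on $\R^3\setminus\{0\}$, and is zero at the origin, is bounded from $H^{s,p}$ to $L^p$. The second is the interpolation inequality
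\begin{align}\label{eq:interp}
\|f\|_{H^{s,p}}\lesssim\|f\|_{L^p}^{1-s/2}\|f\|_{W^{2,p}}^{s/2}\qquad(0<s<2,\ 1<p<\infty).
\end{align}

\subsection{Slender slugs}
The profile of a slug is a smoothed indicator function of a needle of unit volume.

\begin{Proposition}\label{Prop:profile}
For every $\eta>0$ there is $\chi\in C_c^\infty(\R^3;[0,1])$ such that
\begin{align}\label{eq:profile}
\int\chi=1,\qquad y\cdot\nabla\chi(y)\le0,\qquad\int(\chi-\chi^2)\le\eta,\qquad\|\ptl_e\chi\|_{L^{6/5}}\le\eta .
\end{align}
\end{Proposition}

\begin{proof}
Take a smooth, radial, non-increasing function $\chi_0$ that equals $1$ for $|y|^3\le1$ and $0$ for $|y|^3\ge1+\eta$. Then $\int(\chi_0-\chi_0^2)\le\eta\int\chi_0$, so after a dilation $\chi_0$ has the first three properties. These are preserved by composition with a linear map of determinant one. Let $T$ act as $L^{-1}$ on $\R e$ and as $L^{1/2}$ on $e^\perp$, and set $\chi=\chi_0\circ T$. Then $\|\ptl_e\chi\|_{L^{6/5}}=L^{-1}\|\ptl_e\chi_0\|_{L^{6/5}}$, which is at most $\eta$ for large $L$.
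\end{proof}

\subsection{Perturbations}
Divide $\T^3$ into $N^3$ cubes of side $2\pi/N$ with centers $x_j$, and translate the whole grid with velocity $\mu\psi(t)e$. At time $t$ the cubes $Q_j(t)$ still partition $\T^3$, and their centers are
\begin{align*}
X_j(t)=x_j+\mu e\int_0^t\psi(\tau)\,d\tau .
\end{align*}
Define smooth positive functions $M_j(t)$ and $r_j(t)$ by
\begin{align}\label{eq:radius}
\mu^2r_j(t)^3=M_j(t)=\int_{Q_j(t)}a(t,x)\,dx .
\end{align}
Then $\sum_jM_j\le A$, and in particular $r_j\le A^{1/3}\mu^{-2/3}$. We take $\mu$ so large, depending on $N$ and $\eta$, that
\begin{align*}
\chi_j(t,x)=\chi\Big(\frac{x-X_j(t)}{r_j(t)}\Big)
\end{align*}
is supported in the interior of $Q_j(t)$ for every $t\in I$. The $\chi_j$ are then smooth functions on $I\times\T^3$ with disjoint supports. The perturbation is
\begin{align}\label{eq:w}
w=\PP m,\qquad m=\mu\psi\sum_j\chi_j\,e .
\end{align}
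It is smooth, and it vanishes for $t$ outside the support of $\psi$. We also set
\begin{align*}
g=\mu^2\sum_j\chi_j,\qquad\text{so that}\qquad m=\mu^{-1}\psi g\,e,\qquad\int_{\T^3}g\,dx=\sum_jM_j\le A .
\end{align*}

To find the equation satisfied by $m$, let $D=\ptl_t+\mu\psi\,\ptl_e$ be the derivative following the grid. The variable $y=(x-X_j)/r_j$ satisfies $Dy=-(r_j'/r_j)y$, and \eqref{eq:radius} gives $\mu^2r_j'/r_j=M_j'/(3r_j^3)$. Hence
\begin{align*}
D(\mu^2\chi_j)=M_j'\,k_j,\qquad\text{where}\quad k_j(t,x)=-\frac{y\cdot\nabla\chi(y)}{3r_j^3}.
\end{align*}
By \eqref{eq:profile} and an integration by parts, $k_j(t,\cdot)$ is a smooth probability density supported in $Q_j(t)$. Since the cubes move by translation, we also have $M_j'=\int_{Q_j(t)}Da\,dx$. Summing over $j$, we obtain
\begin{align}\label{eq:Dg}
Dg=\Pi(Da),\qquad\text{where}\quad\Pi b=\sum_jk_j\int_{Q_j(t)}b\,dx .
\end{align}
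At each time, the operator $\Pi$ preserves the integral over every cube and does not increase the $L^1$ norm.

Finally, $\nabla\cdot(\psi^2g\,e\otimes e)=\mu\psi\,\ptl_em$, and $Dm=\mu^{-1}(\psi'g+\psi Dg)e$. Thus \eqref{eq:Dg} yields
\begin{align}\label{eq:m}
\ptl_tm+\nabla\cdot(\psi^2g\,e\otimes e)=Dm=\nabla\cdot(\psi^2a\,e\otimes e)+f,
\end{align}
where
\begin{align}\label{eq:f}
f=\psi^2\big(\Pi\ptl_ea-\ptl_ea\big)e+\mu^{-1}\big(\psi'g+\psi\,\Pi\ptl_ta\big)e .
\end{align}

\subsection{Estimates for perturbations}

\begin{Lemma}\label{Lemma:est-w}
Let $\kappa=\frac23\big(\frac3p-\frac32-s\big)$, which is positive by \eqref{eq:sp}. Then
\begin{align}
\|w\|_2^2&\le A,\label{est:L2}\\
\|w\|_{s,p}&\le C_{N,\eta}\,\mu^{-\kappa},\label{est:sp}\\
\|w\otimes w-\psi^2g\,e\otimes e\|_1&\lesssim N^{3/2}\eta+\mu^{-1}.\label{est:quad}
\end{align}
\end{Lemma}

\begin{proof}
The $\chi_j$ have disjoint supports and take values in $[0,1]$, so $|m|^2\le g$. Hence $\|w\|_2^2\le\|m\|_2^2\le A$, which is \eqref{est:L2}.

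The function $a$ is bounded above and below by positive constants on $\overline I\times\T^3$. Therefore each $r_j$ is comparable to $\ell=\mu^{-2/3}$, with constants independent of $t$ and $\mu$. A change of variables gives
\begin{align*}
\|\nabla^nm\|_p\le C_{N,\eta}\,\mu\,\ell^{3/p-n}=C_{N,\eta}\,\ell^{3/p-3/2-n},\qquad n=0,1,2 .
\end{align*}
By \eqref{eq:interp} and the boundedness of $\PP$, we get $\|w\|_{s,p}\le C_{N,\eta}\,\ell^{3/p-3/2-s}$. This is \eqref{est:sp}.

For \eqref{est:quad}, we first use that $\chi$ is almost an indicator function. By \eqref{eq:profile} and \eqref{eq:radius},
\begin{align}\label{est:indicator}
\|m\otimes m-\psi^2g\,e\otimes e\|_1\le\Big\|\mu^2\sum_j(\chi_j-\chi_j^2)\Big\|_1\le\eta A .
\end{align}
Next we use that $\chi$ is slender. At each time, \eqref{eq:profile}, \eqref{eq:radius} and the Cauchy-Schwarz inequality give
\begin{align*}
\|\nabla\cdot m\|_{L^{6/5}}\le\sum_j\mu\,r_j^{3/2}\|\ptl_e\chi\|_{L^{6/5}}\le\eta\sum_jM_j^{1/2}\le\eta N^{3/2}A^{1/2}.
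\end{align*}
Write $m-w=\overline m+\nabla\phi$, where $\overline m$ is the spatial mean of $m$ and $\phi$ is the mean-zero solution of $\Delta\phi=\nabla\cdot m$. Then $|\overline m|\le\|m\|_1\le A/\mu$. The embedding $H^1\subset L^6$ gives
\begin{align*}
\|\nabla\phi\|_{L^2}^2=-\int_{\T^3}\phi\,\nabla\cdot m\,dx\lesssim\|\nabla\phi\|_{L^2}\|\nabla\cdot m\|_{L^{6/5}} .
\end{align*}
Thus $\|m-w\|_2\lesssim N^{3/2}\eta+\mu^{-1}$. Since $\|w\otimes w-m\otimes m\|_1\le2A^{1/2}\|m-w\|_2$, this and \eqref{est:indicator} prove \eqref{est:quad}.
\end{proof}

\subsection{Estimates for the stress}
We use a simplified form of the anti-divergence of \cite{DLS13}. Below, $\Delta^{-1}$ is the multiplier with symbol $-|\xi|^{-2}$ for $\xi\ne0$ and $0$ for $\xi=0$.

\begin{Lemma}[anti-divergence]\label{Lemma:antidiv}
For a vector field $F\in L^1(\T^3)$, the symmetric matrix field $\cR F=\nabla\Delta^{-1}F+(\nabla\Delta^{-1}F)^T$ satisfies
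\begin{align}\label{eq:antidiv}
\PP\nabla\cdot\cR F=\PP F,\qquad\|\cR F\|_{L^1}\lesssim\|F\|_{L^1}.
\end{align}
Moreover, there are numbers $\omega_N\to0$ with the following property. If $F$ has zero integral over each cube of a partition of $\T^3$ into cubes of side $2\pi/N$, then
\begin{align}\label{est:cells}
\|\cR F\|_{L^1}\le\omega_N\|F\|_{L^1}.
\end{align}
\end{Lemma}

\begin{proof}
We have $\nabla\cdot\cR F=F-\overline F+\nabla\Delta^{-1}\nabla\cdot F$, which gives the identity. The gradient of the Green function of $\T^3$ is smooth away from the origin and is $O(|x|^{-2})$ near it. So $\cR F=K*F$ with a kernel $K\in L^1(\T^3)$, and the $L^1$ bound follows.

Put $\omega_N=\sup_{|z|\le2\pi/N}\|K(\cdot-z)-K\|_{L^1}$. This tends to zero by the continuity of translations in $L^1$. If $Q$ is a cube of the partition, with center $X$, then
\begin{align*}
\cR(\mathbf 1_QF)(x)=\int_Q\big(K(x-z)-K(x-X)\big)F(z)\,dz .
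\end{align*}
Hence $\|\cR(\mathbf 1_QF)\|_{L^1}\le\omega_N\|F\|_{L^1(Q)}$, and summing over $Q$ gives \eqref{est:cells}.
\end{proof}

Define $\wR=\wR_{linear}+\wR_{quadratic}+\wR_{source}$, where
\begin{align*}
\wR_{linear}&=\nu\cR(-\Delta)^\theta w+v\otimes w+w\otimes v,\\
\wR_{quadratic}&=w\otimes w-\psi^2g\,e\otimes e,\\
\wR_{source}&=\cR f .
\end{align*}
These fields are smooth and symmetric, and they vanish for $t$ outside the support of $\psi$. Applying $\PP$ to \eqref{eq:m} and using \eqref{eq:antidiv}, we get
\begin{align*}
\ptl_tw+\PP\nabla\cdot(w\otimes w)=\PP\nabla\cdot\big(\psi^2a\,e\otimes e+\wR_{quadratic}+\wR_{source}\big).
\end{align*}
Since $w=\PP w$, the identity in \eqref{eq:antidiv} also gives
\begin{align*}
\PP\nabla\cdot(v\otimes w+w\otimes v)+\nu(-\Delta)^\theta w=\PP\nabla\cdot\wR_{linear}.
\end{align*}
Adding these two equations to \eqref{eq:NSR} shows that $(v+w,\,R+\psi^2a\,e\otimes e+\wR)$ is an approximate solution.

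The quadratic error is bounded in \eqref{est:quad}. The symbol of $\cR(-\Delta)^\theta$ is homogeneous of degree $2\theta-1<s$, and $v$ is bounded, so
\begin{align*}
\|\wR_{linear}\|_1\lesssim\|\cR(-\Delta)^\theta w\|_p+\|w\|_p\lesssim\|w\|_{s,p}.
\end{align*}
The first term of $f$ in \eqref{eq:f} has zero integral over every cube $Q_j(t)$, and its $L^1$ norm is at most $2\|\ptl_ea\|_1$. The second term has $L^1$ norm at most $\mu^{-1}(A\sup|\psi'|+\|\ptl_ta\|_1)$. By Lemma \ref{Lemma:antidiv},
\begin{align*}
\|\wR_{source}\|_1\lesssim\omega_N+\mu^{-1}.
\end{align*}
Together with \eqref{est:sp}, these bounds give
\begin{align*}
\|w\|_{s,p}+\|\wR\|_1\lesssim\omega_N+N^{3/2}\eta+\mu^{-1}+C_{N,\eta}\,\mu^{-\kappa}.
\end{align*}
Choose first $N$ large, then $\eta$ small, and finally $\mu$ large, so that the left-hand side is at most $\eps$. With \eqref{est:L2}, this proves Lemma \ref{Lemma:Step}, and hence Lemma \ref{Lemma:Iteration} and Theorem \ref{Thm:Main}. \qed

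\end{document}
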